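# Sharp rates and limit laws for the lead-lag between two rough processes observed at Poisson times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the time lag between two correlated fractional processes can be estimated from non-synchronous high-frequency data. The minimax rate undergoes a phase transition when the sum of the Hurst indices crosses 1/2. In the Gaussian model we find the limit experiment and an efficient estimator in every regime. For Brownian semistationary processes with stochastic volatility we give one estimator that attains the optimal rate without knowledge of the roughness. The proofs combine the fourth moment theorem with Hilbert–Schmidt estimates for Poisson sampling.

## 1 Introduction

Two processes have a lead-lag relationship if their fluctuations are correlated after one of them is shifted in time. Hoffmann, Rosenbaum and Yoshida (2013) estimated such a shift $\theta$ between non-synchronously observed semimartingales, at a rate governed by the mesh of the observation times. Koike (2017) treated two Brownian motions on a common grid of mesh $1/n$, with a lag tending to zero. He showed that the right rate there is $n^{-3/2}$ and found the limit experiment.

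Less is known outside the semimartingale class. Chiba (2019) constructed a consistent estimator for fractional Brownian motions with Hurst indices $H_1,H_2>1/2$. It covers Poisson sampling, at rates slower than $1/n$. We know of no lower bound for fractional processes, and of no result for indices below $1/2$. Small indices are the relevant ones for volatility, where Gatheral, Jaisson and Rosenbaum (2018) report values near $0.1$.

In this article we settle the problem for independent Poisson sampling with intensities of order $n$, for all $H_1,H_2\in(0,1)$ and lags of any size. With $\kappa=H_1+H_2$, the minimax rate is

$$
r_n=\begin{cases}n^{-3/2},&\kappa>1/2,\\ n^{-3/2}(\log n)^{-1/2},&\kappa=1/2,\\ n^{-1-1/(1+2\kappa)},&\kappa<1/2.\end{cases}\tag{1.1}
$$

Thus very rough processes can be aligned more accurately than Brownian ones. The reason is that the cross-covariance has a singularity of order $\kappa$ at the true lag. For $\kappa\le1/2$, almost all the information comes from the rare pairs of observations whose time difference falls next to this singularity.

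For $\kappa<1/2$ our limiting likelihood ratio is the one known from cusp location problems: see Prakasa Rao (1968), Ibragimov and Has'minskii (1981, Chapter VI) and the survey of Dachian et al. (2018). Rates that depend on the sharpness of a peak also arise in Shiotani, Hayashi and Koike (2026), where the lag is carried by the time stamps themselves. In our model the times carry no information, and the cusp lies in the covariance of strongly dependent data.

We represent a bilinear statistic of two correlated non-semimartingales in the second Wiener chaos and show that its contraction vanishes. This is how Granelli and Veraart (2019) treat the synchronous realised covariation. The additional difficulty here is that the kernel involves the inverse covariance matrix of a random design. We control it through interpolation inequalities and monotone limits of projections.

Section 2 defines the models and Section 3 collects the tools. Sections 4 and 5 state the results for the Gaussian model and for Brownian semistationary processes, and Section 6 concludes. The corresponding proofs are in Sections 7 and 8.

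## 2 The setting

We write $\hat\mu(\xi)=\int e^{-i\xi x}\mu(dx)$. An *increment* is a finitely supported real measure $\mu$ of total mass zero, and $X(\mu)=\int X\,d\mu$. Throughout, $H_1,H_2\in(0,1)$ and $\kappa=H_1+H_2$.

**Definition 2.1 (Bivariate fractional Brownian motion).** Let $c\in\mathbb C$ with $0<|c|<1$. The centred Gaussian process $(X_1,X_2)$ satisfies, for all increments $\mu,\nu$,

$$
\mathbb E[X_j(\mu)X_k(\nu)]=\frac1{2\pi}\int\hat\mu\,\overline{\hat\nu}\,f_{jk}\,d\xi .
$$

Here $f_{jj}(\xi)=|\xi|^{-2H_j-1}$, and $f_{12}(\xi)=\overline{f_{12}(-\xi)}=c\,\xi^{-\kappa-1}$ for $\xi>0$.

A non-real $c$ allows for time-irreversible dependence.

**Definition 2.2 (Bivariate Brownian semistationary process).** Let $W_1,W_2$ be Brownian measures on $\mathbb R$ for a common filtration, with $d\langle W_1,W_2\rangle_r=\rho_r\,dr$. Let $\sigma_1,\sigma_2$ be predictable, let $\beta_j\ge0$, and put $g_j(x)=x^{H_j-1/2}e^{-\beta_jx}1_{\{x>0\}}$. Then

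$$
Y_j(t)-Y_j(s)=\int\big(g_j(t-r)-g_j(s-r)\big)\sigma_j(r)\,dW_j(r).
$$

**Example 2.3.** Take $\beta_j=0$, $\sigma_j=1/\Gamma(H_j+\frac12)$ and $\rho$ constant with $0<|\rho|<1$. This gives Definition 2.1 with $|c|=|\rho|$.

### 2.1 Technical assumptions

Fix $\lambda_1,\lambda_2>0$ and $\Theta=(-\bar\theta,\bar\theta)$ with $\bar\theta<1$.

**Assumption 2.1.** The observation times $\mathcal T_1,\mathcal T_2$ are Poisson processes on $[0,1]$ with intensities $n\lambda_1,n\lambda_2$. They are independent of each other and of all other randomness.

The next assumption concerns Definition 2.2 only. It asks for no path regularity of the volatility, and it allows leverage.

**Assumption 2.2.** For all $q$ and $j$ we have $\sup_r\mathbb E|\sigma_j(r)|^q<\infty$. Moreover, almost surely,

$$
\mathcal A:=\int_{[0,1]\cap[-\theta,1-\theta]}\rho_r\sigma_1(r)\sigma_2(r)\,dr\ne0 .
$$

### 2.2 Discrete observations and scaling factor

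The data consist of the times, the increments of $s\mapsto X_1(s)$ over $\mathcal T_1$, and the increments of $t\mapsto X_2(t-\theta)$ over $\mathcal T_2$. The lag $\theta\in\Theta$ is unknown. In Section 5, $Y$ replaces $X$.

Put $h_n=nr_n$. For $b>0$ and $0<h\le1$, let $\omega_b(h)$ equal $h^{2b+1}$, $h^2\log(e/h)$ or $h^2$, according as $b<\frac12$, $b=\frac12$ or $b>\frac12$. With $\alpha=\min(2\kappa+1,\frac32)$, one checks directly that

$$
C^{-1}u^2\le n\omega_\kappa(h_nu)\le Cu^\alpha\quad(0<u\le1),\qquad n\omega_\kappa(h_nu)\ge C^{-1}u\quad(1\le u\le h_n^{-1}).\tag{2.1}
$$

Constants $C$ may change from line to line, and never depend on $n$ or $\theta$.

## 3 Background on quadratic forms and likelihood ratios

Let $x$ be a standard Gaussian vector and $A$ a symmetric matrix. Then $I_2(A)=\langle x,Ax\rangle-\operatorname{tr}A$ lies in the second Wiener chaos, and $\mathbb E[I_2(A)I_2(A')]=2\operatorname{tr}(AA')$. The contraction of $A$ with itself is $A^2$.

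**Theorem 3.1 (Fourth moment theorem; Nualart and Peccati, 2005).** If $2\operatorname{tr}A_n^2\to v$ and $\|A_n^2\|_{HS}\to0$, then $I_2(A_n)\Rightarrow N(0,v)$.

**Lemma 3.2.**

(i) If $\Sigma,\Sigma'$ have spectra in $[1-|c|,1+|c|]$, the Hellinger affinity $\mathfrak a$ of $N(0,\Sigma)$ and $N(0,\Sigma')$ satisfies $-\log\mathfrak a\asymp\|\Sigma-\Sigma'\|_{HS}^2$.

(ii) If $\|A\|_{op}\le\frac12$, the log-likelihood ratio of $N(0,I+A)$ to $N(0,I)$ is $\frac12I_2(A)-\frac14\|A\|_{HS}^2+R$, where $\|R\|_{L^2}\le C\|A\|_{op}(\|A\|_{HS}+\|A\|_{HS}^2)$.

*Proof.* We have $\mathfrak a^2=\prod_i2\sqrt{l_i}/(1+l_i)$, where the $l_i$ are the eigenvalues of $\Sigma^{-1}\Sigma'$. This gives (i). In (ii) the log-likelihood ratio equals $\frac12I_2(B)+\frac12(\operatorname{tr}B-\log\det(I+A))$ with $B=A(I+A)^{-1}$. Now expand in the eigenvalues of $A$. ∎

Let $Z_{n,\theta}(u)$ denote the likelihood ratio of $\theta+r_nu$ to $\theta$. We use Theorems I.10.1 and I.10.2 of Ibragimov and Has'minskii (1981) in the following form.

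**Theorem 3.3.** Let the parameter set be a bounded open interval and let $Z_{n,\theta}$ be continuous. Suppose that the following hold uniformly on compact sets of $\theta$.

(a) $\mathbb E_\theta|Z_{n,\theta}^{1/2}(u)-Z_{n,\theta}^{1/2}(v)|^2\le C|u-v|^\alpha$ for some $\alpha\in(1,2]$.

(b) $\mathbb E_\theta Z_{n,\theta}^{1/2}(u)\le\exp(-C^{-1}\min(u^2,|u|^{1/2}))$.

(c) The finite dimensional distributions of $Z_{n,\theta}$ converge to those of a continuous process $Z_\theta$ that vanishes at infinity and has a unique maximiser.

Then the errors of the maximum likelihood estimator and of the posterior mean under the uniform prior, divided by $r_n$, converge to $\arg\max Z_\theta$ and $\int uZ_\theta/\int Z_\theta$ respectively. The convergence holds in law and in all moments, uniformly on compact sets.

Expected sums over Poisson points are computed with the Mecke formula (Last and Penrose, 2017, Chapter 4).

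## 4 Limit theorems for the lead-lag of a bivariate fractional Brownian motion

In this section we work with Definition 2.1 and Assumption 2.1, and only $\theta$ is unknown.

### 4.1 Uniform bounds for the likelihood ratio

**Theorem 4.1.** Conditions (a) and (b) of Theorem 3.3 hold for all large $n$, uniformly in $\theta\in\Theta$.

### 4.2 Convergence of the finite dimensional distributions

Put $\gamma=\min(1,\kappa+\frac12)$. Let $B$ be a centred Gaussian process with covariance

$$
R(u,v)=\tfrac12\big(|u|^{2\gamma}+|v|^{2\gamma}-|u-v|^{2\gamma}\big).
$$

For $\kappa<\frac12$ this is a two-sided fractional Brownian motion. For $\kappa\ge\frac12$ it is $B(u)=uN$ with $N$ standard normal.

Let $S_1,S_2$ be independent Poisson processes on $\mathbb R$ with intensities $\lambda_1,\lambda_2$, and pick $s_j\in S_j$. Consider the conditional covariance matrix of $(X_j(0)-X_j(s_j))_{j=1,2}$, given $S_1,S_2$ and all increments of $X_j$ over $S_j$, $j=1,2$. We denote its inverse by $\Lambda$.

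**Theorem 4.2.** There is $J\in(0,\infty)$ such that, with $J_\theta=(1-|\theta|)J$, the finite dimensional distributions of $Z_{n,\theta}$ converge to those of

$$
Z_\theta(u)=\exp\Big(\sqrt{J_\theta}\,B(u)-\tfrac12J_\theta|u|^{2\gamma}\Big),
$$

uniformly on compact sets of $\theta$. For $\kappa>\frac12$, $J_\theta$ is the limit of $n^{-3}$ times the Fisher information. For $\kappa\le\frac12$,

$$
J=\lambda_1\lambda_2|c|^2d_\kappa\,\mathbb E\big[\Lambda_{11}\Lambda_{22}+\Lambda_{12}^2\big],\tag{4.1}
$$

where $d_{1/2}=1/(2\pi)$ and $d_\kappa=1/(\Gamma(2\kappa+2)\cos\pi\kappa)$ for $\kappa<\frac12$.

In particular, local asymptotic normality holds exactly when $\kappa\ge\frac12$.

### 4.3 Limit laws and the minimax bound

Let $Z(u)=\exp(B(u)-|u|^{2\gamma}/2)$, $\hat\zeta=\arg\max Z$ and $\tilde\zeta=\int uZ/\int Z$. For $\kappa\ge\frac12$ both variables are standard normal.

**Theorem 4.3.** Let $\hat\theta_n$ be the maximum likelihood estimator and $\tilde\theta_n$ the posterior mean under the uniform prior on $\Theta$. In law and in all moments,

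$$
r_n^{-1}(\hat\theta_n-\theta)\to J_\theta^{-1/(2\gamma)}\hat\zeta,\qquad r_n^{-1}(\tilde\theta_n-\theta)\to J_\theta^{-1/(2\gamma)}\tilde\zeta .
$$

With the infimum taken over all estimators $T_n$,

$$
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\inf_{T_n}\sup_{|\vartheta-\theta|<\delta}r_n^{-2}\,\mathbb E_\vartheta(T_n-\vartheta)^2=J_\theta^{-1/\gamma}\,\mathbb E\tilde\zeta^2,\tag{4.2}
$$

and $\tilde\theta_n$ attains this value. Finally, there is $\epsilon>0$ such that, for large $n$, every estimator satisfies $\sup_\vartheta\mathbb P_\vartheta(|T_n-\vartheta|\ge\epsilon r_n)\ge\frac14$.

## 5 An adaptive estimator for the lead-lag of a Brownian semistationary process

We turn to Definition 2.2, with $H_j,\beta_j,\sigma_j,\rho$ and $\lambda_j$ all unknown. Write $y_1(s)=Y_1(s)$ and $y_2(t)=Y_2(t-\theta)$. For $s\in\mathcal T_j\cap[\frac1n,1-\frac1n]$, set

$$
D_j(s)=\sum_{s'\in\mathcal T_j,\ |s'-s|\le1/n}\big(y_j(s)-y_j(s')\big).
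$$

For $a>0$ we define a lagged realised covariation, summing over all such times:

$$
\Gamma_n^a(\vartheta)=\sum_{s,t}K_a\big(n(t-s-\vartheta)\big)D_1(s)D_2(t),\qquad K_a(x)=\int_1^\infty\xi^{-1-a}e^{i\xi x}\,d\xi .
$$

This is a generalised cross-correlation in the spirit of Knapp and Carter (1976). Since $K_a$ contains only positive frequencies, the modulus of $\Gamma_n^a$ is insensitive to the unknown phase of the cross-spectrum. Its size reveals the roughness, through

$$
\hat\kappa_n=1-\frac{\log\max_{\bar\Theta}|\Gamma^1_n|}{\log n}.
$$

Let $\hat a=\frac12$ if $|\hat\kappa_n-\frac12|\le(\log n)^{-1/2}$. Otherwise let $\hat a=\frac14$ if $\hat\kappa_n<\frac12$, and $\hat a=1$ if $\hat\kappa_n>\frac12$.

**Theorem 5.1.** Suppose that Assumptions 2.1 and 2.2 hold, and let $\theta_n^*$ maximise $|\Gamma_n^{\hat a}|$ over $\bar\Theta$. Then, for all $H_1,H_2\in(0,1)$,

$$
\theta_n^*-\theta=O_{\mathbb P}(r_n).
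$$

By Example 2.3 and Theorem 4.3, this rate cannot be improved, even when everything except $\theta$ is known.

## 6 Conclusion

We have found the optimal rate for the lead-lag between Poisson-sampled fractional processes for all Hurst indices. Neither stochastic volatility nor unknown roughness slows this rate down. The limit laws and the sharp constant are established in the Gaussian model only. A feasible limit law under stochastic volatility remains open, as do the effects of observation noise and of other sampling schemes.

## 7 Proofs for the bivariate fractional Brownian motion

### 7.1 Rescaling and notation

Subtract $\theta$ from the second set of times and stretch time by $n$. The times become $S_1\cap I_1$ and $S_2\cap I_2$, where $I_1=[0,n]$ and $I_2=[-n\theta,n-n\theta]$. The overlap $O=I_1\cap I_2$ has length $n(1-|\theta|)$. By self-similarity, under the parameter $\theta+h/n$ we observe the increments of $X_1(s)$ and $X_2(t-h)$.

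Put $\|\mu\|_j^2=\mathbb EX_j(\mu)^2$. Let $E_j$ be the space of increments on $S_j\cap I_j$, with this norm. The Cauchy–Schwarz inequality gives

$$
(1-|c|)(\|\mu\|_1^2+\|\nu\|_2^2)\le\mathbb E\big(X_1(\mu)+X_2(\nu)\big)^2\le(1+|c|)(\|\mu\|_1^2+\|\nu\|_2^2).\tag{7.1}
$$

Let $\mathcal G$ be the closed span of all variables $X_1(\mu)+X_2(\nu)$. Let $G_n$ be the subspace given by $\mu\in E_1$, $\nu\in E_2$, and $\Pi_n$ the projection onto it.

For $m$ with $m(-\xi)=\overline{m(\xi)}$ and $\int|m|\min(1,\xi^2)<\infty$, define

$$
Q_m(\mu,\nu)=\frac1{2\pi}\int\hat\mu\,\overline{\hat\nu}\,m\,d\xi .
$$

If $m=\hat k$, then $Q_m(\mu,\nu)=\iint k(t-s)\mu(ds)\nu(dt)$. Changing the parameter by $h/n$ changes the cross-covariance by $Q_{m_h}$, where $m_h=(e^{-i\xi h}-1)f_{12}$.

Let $A[m]$ be the symmetric operator on $G_n$ with quadratic form $X_1(\mu)+X_2(\nu)\mapsto2Q_m(\mu,\nu)$. By (7.1), $\|A[m]\|_{HS}\asymp\|Q_m\|_{HS}$, where the latter norm is taken on $E_1\times E_2$.

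For $\varphi\in C_c^\infty$ we have $|\mu(\varphi)|\le C\|\varphi\|_{\dot H^{H_j+1/2}}\|\mu\|_j$, where $\|\varphi\|_{\dot H^z}^2=\int|\hat\varphi|^2|\xi|^{2z}$. Hence there are $\Phi_1\varphi,\Phi_2\varphi\in\mathcal G$, with $\|\Phi_j\varphi\|\le C\|\varphi\|_{\dot H^{H_j+1/2}}$, such that

$$
\langle\Phi_1\varphi,X_1(\mu)+X_2(\nu)\rangle=\mu(\varphi),\qquad\langle\Phi_2\varphi,X_1(\mu)+X_2(\nu)\rangle=\nu(\varphi).
$$

Finally, fix an even $\chi\in C_c^\infty$ that equals $1$ near $0$, and define $w$ by $\hat w=(1-\chi)f_{12}$. The function $w$ is continuous. Away from $0$ it is smooth and rapidly decreasing with all its derivatives. It is not smooth at $0$, because $\hat w$ is not rapidly decreasing. The form $Q_{f_{12}}$ has a kernel $W$ that differs from $w$ by a smooth function.

If $\kappa\le\frac12$, the usual symbol estimate gives $|w'(x)|\le C|x|^{\kappa-1}$. So $k_h=w(\cdot-h)-w$ satisfies, for $2|h|\le\delta\le1$,

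$$
\|k_h\|_2^2\asymp\omega_\kappa(|h|),\qquad\|k_h\|_\infty\le C|h|^\kappa,\qquad\int_{|x|>\delta}k_h^2\le Ch^2\Big(1+\int_{\delta/2}^1x^{2\kappa-2}dx\Big).\tag{7.2}
$$

### 7.2 Hilbert–Schmidt estimates

**Lemma 7.1.** Let $0\le z<2$ and $\psi\in C_c^\infty$. If the functions $\psi_i=\psi((\cdot-x_i)/\ell_i)$ have disjoint supports, then $\|\sum_ia_i\psi_i\|_{\dot H^z}^2\le C\sum_ia_i^2\ell_i^{1-2z}$.

*Proof.* The case $z=0$ is clear. Otherwise $|\xi|^{2z}\asymp\int_0^\infty\min(1,r^4\xi^4)r^{-2z-1}dr$. For fixed $r$, split $f=\sum a_i\psi_i$ into $f_1$, the terms with $\ell_i\le r$, and the rest $f_2$. Then

$$
\int|\hat f|^2\min(1,r^4\xi^4)\le C\big(\|f_1\|_2^2+r^4\|f_2''\|_2^2\big)\le C\sum_ia_i^2\ell_i\min(1,r^4\ell_i^{-4}).
$$

Integrating in $r$ proves the claim. ∎

Let $v_j(\xi)=1$ if $H_j<\frac12$, and $v_j(\xi)=(1+|\xi|)^{2H_j-1}\log(2+|\xi|)$ otherwise. Put

$$
\|m\|_*^2=\int|m|^2\min(1,|\xi|^{2H_1+1})\,v_1v_2\,d\xi .
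$$

For $s\in S_j$, let $\ell_s$ be half the distance to the nearest other point of $S_j$, capped at $\frac12$.

**Lemma 7.2.**

(i) $\mathbb E\|Q_m\|_{HS}^2\le Cn\|m\|_*^2$.

(ii) If $H_1,H_2<\frac12$, the form $\sum_{s,t}a_{st}\mu\{s\}\nu\{t\}$ on $E_1\times E_2$ has squared Hilbert–Schmidt norm at most $C\sum_{s,t}a_{st}^2\ell_s^{-2H_1}\ell_t^{-2H_2}$.

*Proof.* Let $N_j(\varphi)^2=\sum_k|\nu_k(\varphi)|^2$, where $(\nu_k)$ is an orthonormal basis of $E_j$. This quantity is at most $C\|f\|^2_{\dot H^{H_j+1/2}}$ for any $f$ that agrees with $\varphi$ on $S_j\cap I_j$ up to a constant.

If $H_j<\frac12$, take $f=\sum_s\varphi(s)\psi((\cdot-s)/\ell_s)$, with $\psi$ supported in $(-1,1)$ and $\psi(0)=1$. Lemma 7.1 gives

$$
N_j(\varphi)^2\le C\sum_{s\in S_j\cap I_j}|\varphi(s)|^2\ell_s^{-2H_j}.\tag{7.3}
$$

Applying (7.3) in each variable proves (ii).

If $H_j\ge\frac12$, let $d_s$ be the gap that follows $s$ in $S_j$. Take $f'=\sum_s(\varphi(s+d_s)-\varphi(s))d_s^{-1}\psi((\cdot-s)/d_s)$, now with $\psi$ supported in $(0,1)$ and $\int\psi=1$. Lemma 7.1 with $z=H_j-\frac12$ gives

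$$
N_j(\varphi)^2\le C\sum_{s\in S_j\cap I_j}|\varphi(s+d_s)-\varphi(s)|^2d_s^{-2H_j}.
$$

In the first case $\ell_s^{-2H_j}$ has finite Palm mean. In the second, $\int_0^\infty\min(1,\xi^2y^2)y^{-2H_j}e^{-\lambda_jy}dy\le Cv_j(\xi)$. So in both cases the Mecke formula and Plancherel's theorem yield

$$
\mathbb EN_j(\varphi)^2\le C\int|\hat\varphi|^2v_j,\qquad\mathbb EN_j(e^{i\xi\cdot})^2\le Cnv_j(\xi).\tag{7.4}
$$

Now condition on $S_2$, fix $\nu\in E_2$, and split $m$ at $|\xi|=1$. By Cauchy–Schwarz, the low frequency part of $Q_m(\cdot,\nu)$ has squared norm at most $C\int_{|\xi|\le1}|\hat\nu m|^2|\xi|^{2H_1+1}$. The high frequency part is $\mu\mapsto\mu(\varphi)$, where $|\hat\varphi|=|\hat\nu m|1_{\{|\xi|>1\}}$. Since $S_1$ is independent of $S_2$, the first bound in (7.4) applies to it. Sum over an orthonormal basis of $E_2$, and apply the second bound in (7.4) to $\sum_k|\hat\nu_k(\xi)|^2$. This proves (i). ∎

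We have $|m_h|\le C\min(1,|h\xi|)|\xi|^{-\kappa-1}$. The frequencies $|\xi|\le1$ therefore contribute at most $Ch^2\int_0^1\xi^{1-2H_2}d\xi$ to $\|m_h\|_*^2$. If $\kappa\le\frac12$, then $v_1=v_2=1$. If $\kappa>\frac12$, then $\int_1^\infty\xi^{-2\kappa}v_1v_2<\infty$, because up to logarithms the exponent is one of $-2\kappa$, $-2H_1-1$, $-2H_2-1$ or $-2$. Hence

$$
\|m_h\|_*^2\le C\omega_\kappa(|h|)\quad(|h|\le1),\qquad\|\xi f_{12}\|_*<\infty\ \text{ if }\kappa>\tfrac12.\tag{7.5}
$$

### 7.3 Proof of Theorem 4.1

*Condition (a).* By (7.1), which also holds after a shift, Lemma 3.2(i) applies given the times. Since $|m_h-m_{h'}|=|m_{h-h'}|$, Lemma 7.2 and (7.5) give

$$
\mathbb E|Z_{n,\theta}^{1/2}(u)-Z_{n,\theta}^{1/2}(v)|^2\le Cn\omega_\kappa(h_n|u-v|),\qquad|u-v|\le1 .
$$

Now use (2.1). For $|u-v|>1$ the left side is at most $2$.

*Condition (b).* With $h=h_nu$, Lemma 3.2(i) gives $\mathbb EZ_{n,\theta}^{1/2}(u)\le\mathbb E\exp(-C^{-1}\|Q_{m_h}\|_{HS}^2)$.

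Place at least $n/C$ disjoint blocks of length $10$ in $O$. Identify a block with $[0,10)$ and call it *good* if:

- $S_1$ has exactly one point in each of $[0,1],[2,3],[4,5]$, denoted $s_1,s_2,s_3$;
- $S_2$ has exactly one point in each of $[0,1],[6,7],[8,9]$, denoted $t_1,t_2,t_3$.

For a good block, let $\mu$ be the measure on the $s_i$ that annihilates affine functions and has $\mu\{s_1\}=1$. Define $\nu$ on the $t_i$ in the same way, and put $F(h)=Q_{m_h}(\mu,\nu)$. For other blocks put $F=0$.

Covariances between these second differences in blocks $k$ and $l$ are $O((1+|k-l|)^{2H_j-4})$. Their Gram matrices are therefore bounded, and $\sum_kF_k(h)^2\le C\|Q_{m_h}\|_{HS}^2$. The $F_k$ are independent and identically distributed, so

$$
\mathbb EZ_{n,\theta}^{1/2}(u)\le\exp\big(-C^{-1}n\,e(h)\big),\qquad e(h):=\mathbb E\min(1,F(h)^2).
$$

We claim that $e(h)\ge C^{-1}\omega_\kappa(|h|\wedge1)$ for all $h$.

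Fix $h\neq0$, and choose the $s_i$ with $s_1\ne s_i+h$ for all $i$. As a function of $t_1$ near $s_1$, $F(h)$ is $-W(t_1-s_1)$ plus a smooth function. It is thus not identically zero, and by continuity $e(h)>0$. The same argument shows that $F'(0)$ and $Q_{f_{12}}(\mu,\nu)$ are non-zero with positive probability. The function $e$ is continuous, and $F(h)\to-Q_{f_{12}}(\mu,\nu)$ as $|h|\to\infty$. So $e$ is bounded below outside every neighbourhood of $0$.

If $\kappa>\frac12$, Fatou's lemma gives $\liminf_{h\to0}e(h)/h^2\ge\mathbb EF'(0)^2>0$. If $\kappa\le\frac12$, then $F(h)=k_h(t_1-s_1)+O(h)$ on a good block. The density of $t_1-s_1$ is bounded below on $[-\frac12,\frac12]$. So (7.2) gives $e(h)\ge C^{-1}\omega_\kappa(|h|)-Ch^2$ for small $h$. The claim follows.

For $|u|\le h_n^{-1}$, condition (b) now follows from (2.1). For larger $|u|$ it follows from $|u|\le2/r_n\le2n^2$. ∎

### 7.4 Limiting covariance

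Let $\theta=\theta_n$ converge to a point of $\Theta$, again denoted $\theta$, and write $A_u=A[m_{h_nu}]$.

**Proposition 7.3.** There is $J\in[0,\infty)$, identified as in Theorem 4.2, such that for all $u,v$,

$$
\tfrac12\operatorname{tr}(A_uA_v)\to J_\theta R(u,v)\ \text{ in }L^1,\qquad\|A_u\|_{op}\to0\ \text{ in probability}.
$$

*Proof.* It suffices to find operators $A_u^\epsilon$ that have these two properties, with constants $J^\epsilon$, and that satisfy

$$
\lim_{\epsilon\downarrow0}\limsup_n\mathbb E\|A_u-A_u^\epsilon\|_{HS}^2=0.\tag{7.6}
$$

Indeed, the triangle inequality then shows that $\sqrt{J^\epsilon}$ is Cauchy, and both properties pass to $A_u$ with $J=\lim J^\epsilon$.

Let $\Pi$ project onto the closed span of all increments of $X_j$ over $S_j$, $j=1,2$. Let $\Pi^{y,L}$ be the analogue for the points in $[y-L,y+L]$. Then $\Pi^{y,L}\uparrow\Pi$ strongly as $L\to\infty$. If $[y-L,y+L]\subset O$, then $\Pi^{y,L}\le\Pi_n\le\Pi$, so for every $\Phi\in\mathcal G$,

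$$
\max\big(\|(\Pi-\Pi_n)\Phi\|,\|(\Pi_n-\Pi^{y,L})\Phi\|\big)\le\|(\Pi-\Pi^{y,L})\Phi\|.\tag{7.7}
$$

**The case $\kappa>\frac12$.** Put $m_*=-i\xi f_{12}$. By (7.5) and dominated convergence, $\|m_h/h-m_*\|_*\to0$.

Choose real $p,q\in C_c^\infty$ such that $m=\overline{\hat p}\,\hat q$ satisfies $\|m-m_*\|_*<\epsilon$. To do so, first approximate $m_*$ by $\hat q$, then take $p$ from an approximate identity. Set $A_u^\epsilon=un^{-1/2}A[m]$. Lemma 7.2 gives (7.6).

Since $|m||\xi|^{\kappa+1}$ is bounded, $A[m]=\Pi_nA\Pi_n$ for a bounded operator $A$ on $\mathcal G$ that commutes with translations. Hence $\|A_u^\epsilon\|_{op}\to0$.

The form $Q_m$ has kernel $\int p(s-y)q(t-y)dy$. With $\Phi_y=\Phi_1p(\cdot-y)$ and $\Psi_y=\Phi_2q(\cdot-y)$, this gives

$$
A[m]=\int(\Pi_n\Phi_y\otimes\Pi_n\Psi_y+\Pi_n\Psi_y\otimes\Pi_n\Phi_y)\,dy,\qquad\tfrac12\operatorname{tr}A[m]^2=\int\langle\Pi_n\Phi_y,A\Pi_n\Psi_y\rangle\,dy .
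$$

The last integrand is bounded, and it vanishes outside a fixed neighbourhood of $O$. By (7.7) and stationarity, replacing it by $1_O(y)\langle\Pi\Phi_y,A\Pi\Psi_y\rangle$ costs $o(n)$ in $L^1$. The new integrand is a stationary function of the Poisson processes. The mean ergodic theorem gives the required limit, with $J^\epsilon=\mathbb E\langle\Pi\Phi_0,A\Pi\Psi_0\rangle$.

Almost surely $\dot A=\lim_{h\to0}A[m_h]/h$ exists, and the Fisher information for $\theta$ is $\frac12n^2\mathbb E\operatorname{tr}\dot A^2$. By Fatou's lemma, $\mathbb E\|\dot A-A[m]\|_{HS}^2\le Cn\epsilon^2$. This identifies $J_\theta$.

**The case $\kappa\le\frac12$.** Now $H_1,H_2<\frac12$. Abbreviate $k^u=k_{h_nu}$ and put $\delta_n=1/\log n$. Plancherel's theorem gives

$$
n\int k^uk^v=\frac{n|c|^2}{2\pi}\int(e^{-i\xi h_nu}-1)(e^{i\xi h_nv}-1)\frac{(1-\chi)^2}{|\xi|^{2\kappa+2}}\,d\xi\to|c|^2d_\kappa R(u,v).\tag{7.8}
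$$

For $\kappa<\frac12$ this follows by the substitution $y=h_n\xi$. For $\kappa=\frac12$ the integral is asymptotic to $2uv\,h_n^2\log(1/h_n)$. Also, (7.2) gives $n\int_{|x|>\delta_n}(k^u)^2\to0$.

*Step 1: reduction to isolated pairs.* Call $(s,t)\in(S_1\cap I_1)\times(S_2\cap I_2)$ *close* if $|t-s|\le\delta_n$. Call it *isolated* if, in addition, no other point of $S_1\cup S_2$ lies within distance $\epsilon$ of $s$. Let $A_u^\epsilon$ be the operator of the form $\sum k^u(t-s)\mu\{s\}\nu\{t\}$, summed over isolated pairs.

The difference $A_u-A_u^\epsilon$ has three parts, whose expected squared Hilbert–Schmidt norms we bound in turn.

- The part $A[\chi m_{h_nu}]$ contributes $O(nh_n^2)=o(1)$, by Lemma 7.2(i).
- Pairs that are not close contribute $O(n\int_{|x|>\delta_n}(k^u)^2)=o(1)$, by Lemma 7.2(ii) and the Mecke formula.
- A close pair that is not isolated has $\min(\ell_s,\ell_t)\le\epsilon$. In the same way, these pairs contribute $O(\epsilon^{1-2H_1}+\epsilon^{1-2H_2})$.

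This proves (7.6).

Choose $p\in C_c^\infty(-\epsilon/2,\epsilon/2)$ equal to $1$ on $[-\epsilon/4,\epsilon/4]$. Put $\Phi_s=\Phi_1p(\cdot-s)$ and $\Psi_s=\Phi_2p(\cdot-s)$. For large $n$ an isolated pair is determined by $s$. Writing $k_s^u=k^u(t-s)$, $e_s=\Pi_n\Phi_s$ and $e_s'=\Pi_n\Psi_s$, we have

$$
A_u^\epsilon=\sum_sk_s^u\,(e_s\otimes e_s'+e_s'\otimes e_s).
$$

The points $s$ are $\epsilon$-separated. By Lemma 7.1, the vectors $\Phi_s,\Psi_s$ form a Bessel family, that is,

$$
\sum_s\big(\langle\Phi,\Phi_s\rangle^2+\langle\Phi,\Psi_s\rangle^2\big)\le C_\epsilon\|\Phi\|^2,\qquad\Phi\in\mathcal G.\tag{7.9}
$$

Hence $\|A_u^\epsilon\|_{op}\le C_\epsilon\|k^u\|_\infty\to0$. Moreover,

$$
\tfrac12\operatorname{tr}(A_u^\epsilon A_v^\epsilon)=\sum_{s,r}k_s^uk_r^vM_{sr},\qquad M_{sr}=\langle e_s,e_r\rangle\langle e_s',e_r'\rangle+\langle e_s,e_r'\rangle\langle e_s',e_r\rangle ,
$$

and (7.9) gives $\sum_r|M_{sr}|\le C_\epsilon$.

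*Step 2: localisation.* Let $M_s^L$ be $M_{ss}$ with $\Pi^{s,L}$ in place of $\Pi_n$, and put

$$
\eta_s^L=\|(\Pi-\Pi^{s,L})\Phi_s\|+\|(\Pi-\Pi^{s,L})\Psi_s\|\le C_\epsilon .
$$

Suppose that $[s-L,s+L]\subset O$ and that no other close pair lies within distance $L+1$ of $s$. Then the range of $\Pi^{s,L}$ is orthogonal to $\Phi_r$ and $\Psi_r$ for all $r\ne s$. So (7.7) and (7.9) give

$$
|M_{ss}-M_s^L|+\sum_{r\ne s}|M_{sr}|\le C_\epsilon\eta_s^L .
$$

Since $M$ is symmetric and $2|k_s^uk_r^v|\le(k_s^u)^2+(k_r^v)^2$, the Mecke formula yields

$$
\mathbb E\Big|\tfrac12\operatorname{tr}(A_u^\epsilon A_v^\epsilon)-\sum_sk_s^uk_s^vM_s^L\Big|\le C_\epsilon\Big(\sup_{|x|\le\delta_n}\mathbb E^x[\eta_0^L;\mathcal E]+\frac Ln+L\delta_n\Big).\tag{7.10}
$$

Here $\mathbb E^x$ refers to the configuration $(S_1\cup\{0\},S_2\cup\{x\})$, and $\mathcal E$ is the event that $S_1\cup S_2$ misses $[-\epsilon,\epsilon]$.

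*Step 3: dependence on $x$.* On $\mathcal E$, the projections $\Pi$ and $\Pi^{0,L}$ change by at most $C_\epsilon|x|^{H_2}$ in operator norm when $x$ is replaced by $0$. To see this, note that the two ranges arise from a common subspace $G'$ by adjoining $X_2(x)-X_2(t_0)$ or $X_2(0)-X_2(t_0)$, for some $t_0\in S_2$. (If the window contains no such $t_0$, the ranges coincide.) These two vectors differ by $C|x|^{H_2}$ in norm. Each has inner product $1$ with $\Psi_0$, which is orthogonal to $G'$. So each has distance at least $1/\|\Psi_0\|$ from $G'$, and the assertion follows.

The right side of (7.10) therefore tends to $C_\epsilon\mathbb E^0[\eta_0^L;\mathcal E]$, which vanishes as $L\to\infty$.

*Step 4: law of large numbers.* By the Mecke formula, Step 3 and (7.8), the mean of $\sum_sk_s^uk_s^vM_s^L$ tends to

$$
(1-|\theta|)\lambda_1\lambda_2|c|^2d_\kappa R(u,v)\,\mathbb E^0[M_0^L;\mathcal E].
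$$

The contributions of unit intervals to this sum have finite range of dependence. Each is $O(h_n^{2\kappa})$, and their expected absolute values add up to $O(1)$. So the variance of the sum tends to $0$.

In the configuration with $x=0$, the vectors $\Pi\Phi_0$ and $\Pi\Psi_0$ are orthogonal to all increments over $S_1$ and $S_2$. They form the basis dual to the two prediction errors that define $\Lambda$, so their Gram matrix is $\Lambda$. Letting $L\to\infty$, we obtain (4.1) for $J^\epsilon$, with the expectation restricted to $\mathcal E$. Monotone convergence as $\epsilon\downarrow0$ completes the proof. ∎

### 7.5 Proof of Theorem 4.2

Condition on the times. By Lemma 3.2(ii) and Proposition 7.3,

$$
\log Z_{n,\theta}(u)=\tfrac12I_2(A_u)-\tfrac12J_\theta|u|^{2\gamma}+o_{\mathbb P}(1).
$$

For a linear combination $A=\sum_ia_iA_{u_i}$, we have in probability

$$
\tfrac12\operatorname{tr}A^2\to J_\theta\sum_{i,j}a_ia_jR(u_i,u_j),\qquad\|A^2\|_{HS}\le\|A\|_{op}\|A\|_{HS}\to0 .
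$$

Apply Theorem 3.1 along almost surely convergent subsequences. The Cramér–Wold device then gives the convergence. It is uniform on compact sets because $\theta_n$ was an arbitrary convergent sequence.

Since $\mathbb EZ_{n,\theta}(u)=1$, we also have $\mathbb EZ_{n,\theta}^{1/2}(u)\to\exp(-J_\theta|u|^{2\gamma}/8)$. Condition (b) forces $J>0$. ∎

### 7.6 Proof of Theorem 4.3

The process $Z_\theta$ is continuous and vanishes at infinity. Its maximiser is unique by Lemma 2.6 of Kim and Pollard (1990). Theorems 3.3, 4.1 and 4.2, together with the self-similarity of $B$, give the limit laws. Their uniformity gives the upper bound in (4.2) for $\tilde\theta_n$.

For the lower bound, apply the same theorems with parameter set $(\theta-\delta,\theta+\delta)$. The maximal risk of any estimator is at least the Bayes risk of the posterior mean. By Fatou's lemma, the lower limit of the normalised Bayes risk is at least the average of $J_\vartheta^{-1/\gamma}\mathbb E\tilde\zeta^2$ over this interval. Now let $\delta\downarrow0$.

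Finally, by (a) there is $u>0$ such that the laws under $0$ and $r_nu$ are within total variation distance $\frac12$. Testing between them gives the last assertion with $\epsilon=u/2$. ∎

## 8 Proofs for the Brownian semistationary process

### 8.1 Strategy and outline of the proof

Rescale time as in Section 7.1 and multiply $Y_j$ by $n^{H_j}$. This replaces $\beta_j$ by $\beta_j/n$ and preserves the moment bounds on $\sigma_j$. Let $I_j'$ be $I_j$ shortened by $1$ at each end, and put

$$
\Xi_j(\varphi)=\sum_{s\in S_j\cap I_j'}\varphi(s)D_j(s),\qquad U(\varphi)=\sum_{s,t}\varphi(t-s)D_1(s)D_2(t).
$$

Then $\Gamma_n^a(\theta+h/n)=n^{-\kappa}U(K_a(\cdot-h))$. The Mecke formula gives $\bar\Xi_j(\varphi):=\mathbb E[\Xi_j(\varphi)\mid Y]=\int_{I_j'}\varphi\bar Y_j$, where

$$
\bar Y_j(s)=\int\bar g_j(s-r)\sigma_j(r)\,dW_j(r),\qquad\bar g_j(x)=\lambda_j^2\int_{-1}^1\big(g_j(x)-g_j(x-y)\big)dy .
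$$

Uniformly in $n$, the function $\bar g_j$ is bounded in $L^2$, vanishes for $x<-1$, and is $O(x^{H_j-5/2})$ for $x\ge2$. Put $G(x)=\int\bar g_1(s)\bar g_2(s+x)ds$. We decompose

$$
U(\varphi)-n\mathcal A\int\varphi G=\underbrace{U(\varphi)-\mathbb E[U(\varphi)\mid Y]}_{P(\varphi)}+\underbrace{\mathbb E[U(\varphi)\mid Y]-n\mathcal A\int\varphi G}_{V(\varphi)} .
$$

We bound the two terms for continuous $\varphi\in L^2\cap L^\infty$ and $p\in\{2,4\}$, and then locate the maximum of the contrast.

### 8.2 The term $P(\varphi)$

**Proposition 8.1.** $\|P(\varphi)\|_{L^p}\le C\sqrt n\,(\|\varphi\|_2+\|\varphi\|_p)$.

*Proof.* Let $o_j(s)$ be the oscillation of $Y_j$ on $[\lfloor s\rfloor-1,\lfloor s\rfloor+2]$. The Burkholder–Davis–Gundy (BDG) inequality gives $\|Y_j(s)-Y_j(s')\|_{L^q}\le C_q|s-s'|^{H_j}$. By Kolmogorov's criterion, all moments of $o_j(s)$ are bounded uniformly in $s$ and $n$.

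Write $\tilde\Xi_j=\Xi_j-\bar\Xi_j$. Given $Y$, the contributions of the intervals $[k,k+1)$ to $\Xi_j(F)$ are 2-dependent. By Hölder's inequality and the Mecke formula, their $p$-th moments are at most $C\int_k^{k+1}|Fo_j|^p$. Rosenthal's inequality thus gives

$$
\mathbb E\big[|\tilde\Xi_j(F)|^p\mid Y\big]^{1/p}\le C\big(\|Fo_j\|_{L^2(I_j)}+\|Fo_j\|_{L^p(I_j)}\big).\tag{8.1}
$$

If $F$ depends on $Y$ and on the other Poisson process, we condition on both. Minkowski's inequality then yields $\|\tilde\Xi_j(F)\|_{L^p}\le C\sqrt n\sup_s\|F(s)o_j(s)\|_{L^p}$.

Now $P(\varphi)=\tilde\Xi_1(F_1+F_2)+\tilde\Xi_2(F_3)$, where

$$
F_1(s)=\tilde\Xi_2(\varphi(\cdot-s)),\qquad F_2(s)=\bar\Xi_2(\varphi(\cdot-s)),\qquad F_3(t)=\bar\Xi_1(\varphi(t-\cdot)).
$$

By (8.1) and Minkowski's inequality, $\|F_1(s)o_1(s)\|_{L^p}\le C(\|\varphi\|_2+\|\varphi\|_p)$. The variables $F_2(s)$ and $F_3(t)$ are Itô integrals whose kernels have $L^2$ norm at most $\|\bar g_j\|_1\|\varphi\|_2$. So their $L^{2p}$ norms are at most $C\|\varphi\|_2$, and Hölder's inequality completes the proof. ∎

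### 8.3 The term $V(\varphi)$

**Proposition 8.2.** $\|V(\varphi)\|_{L^p}\le C\sqrt n\,\|\varphi\|_2$.

*Proof.* Put

$$
k(r,r')=\int_{I_1'}\int_{I_2'}\varphi(t-s)\,\bar g_1(s-r)\bar g_2(t-r')\,dt\,ds .
$$

By Itô's product formula and the stochastic Fubini theorem, $\mathbb E[U(\varphi)\mid Y]$ equals $\int k(r,r)\rho_r\sigma_1(r)\sigma_2(r)dr$ plus two iterated Itô integrals with kernel $k$. Two applications of the BDG inequality bound their $L^p$ norms by $C\|k\|_{L^2(\mathbb R^2)}$. By Young's inequality this is at most $C\sqrt n\|\varphi\|_2$.

It remains to compare $k(r,r)$ with $1_O(r)\int\varphi G$. We have $|\iint\varphi(t-s)u(s)v(t)|\le\|\varphi\|_2\|u\|_1\|v\|_2$, and likewise with $u$ and $v$ exchanged. So the difference is at most

$$
C\|\varphi\|_2\sum_j\int|\bar g_j(s-r)|\,|1_{I_j'}(s)-1_{I_j}(r)|\,ds .
$$

The integral over $r$ of the $j$-th summand is at most

$$
2\int|\bar g_j(x)|\min(1+|x|,n)\,dx\le2\sqrt n\int|\bar g_j(x)|(1+|x|)^{1/2}dx\le C\sqrt n,
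$$

because $H_j<1$. Since $\rho\sigma_1\sigma_2$ has bounded moments and its integral over $O$ is $n\mathcal A$, the claim follows. ∎

### 8.4 Proof of Theorem 5.1

Fix $a\in\{\frac14,\frac12,1\}$. The Fourier transform of $\bar g_j$ is

$$
2\lambda_j^2\,\Gamma(H_j+\tfrac12)\Big(1-\frac{\sin\xi}\xi\Big)\Big(\frac{\beta_j}n+i\xi\Big)^{-H_j-1/2}.
$$

On $\xi\ge1$, dropping $\beta_j/n$ causes a relative error $O(1/n)$. Hence, for a constant $c_0\ne0$,

$$
n^{\kappa-1}\Gamma_n^a(\theta+h/n)=c_0\mathcal A\,M(h)+N(h),\qquad M(h)=\int_1^\infty b(\xi)e^{-i\xi h}d\xi ,
$$

where $b(\xi)=\xi^{-\kappa-a-2}(1-\sin\xi/\xi)^2\asymp\xi^{-\kappa-a-2}$. Here $N(h)$ is a linear functional of $\varphi=K_a(\cdot-h)$. By Propositions 8.1 and 8.2, this functional has $L^p$ norm at most $Cn^{-1/2}(\|\varphi\|_2+\|\varphi\|_p)$.

*The noise.* The kernel $K_a$ is bounded, and $\|K_a(\cdot-h)-K_a\|_2^2\le C\omega_a(|h|)\le C|h|^{3/2}$ for $|h|\le1$. Therefore $\mathbb E|N(h)|^4\le Cn^{-2}$ and, for $|h-h'|\le1$,

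$$
\mathbb E|N(h)-N(h')|^2\le Cn^{-1}\omega_a(|h-h'|),\qquad\mathbb E|N(h)-N(h')|^4\le Cn^{-2}|h-h'|^{3/2}.
$$

By Kolmogorov's criterion, the supremum of $|N|^4$ over a unit interval has mean $O(n^{-2})$. A union bound over $O(n)$ intervals gives

$$
\sup_h|N(h)|\to0\quad\text{in probability}.\tag{8.2}
$$

Since $\omega_a(2^{-k}\delta)\le C2^{-3k/2}\omega_a(\delta)$, dyadic chaining also gives, for $\delta\le1$,

$$
\mathbb E\sup_{|h|\le\delta}|N(h)-N(0)|^2\le Cn^{-1}\omega_a(\delta).\tag{8.3}
$$

*The signal.* We have

$$
M(0)^2-|M(h)|^2=\iint b(\xi)b(\xi')\big(1-\cos((\xi-\xi')h)\big)\,d\xi\,d\xi' .
$$

This is continuous, positive for $h\neq0$, and tends to $M(0)^2$ at infinity. For $|h|\le\frac18$, restricting to $\xi'\in[1,2]$ and $\xi\in[4,1/|h|]$ bounds it below by $C^{-1}h^2\int_4^{1/|h|}\xi^{-\kappa-a}d\xi$. Also $\int\xi\,b(\xi)d\xi<\infty$. Hence

$$
M(0)-|M(h)|\ge C^{-1}\omega_{(\kappa+a)/2}(|h|\wedge1),\qquad|M(h)-M(0)|\le C|h|.\tag{8.4}
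$$

*Selection of $a$.* By (8.2), $n^{\kappa-1}\max|\Gamma_n^1|\to|c_0\mathcal A|M(0)>0$ in probability. So $\hat\kappa_n-\kappa=O_{\mathbb P}(1/\log n)$. With probability tending to one, $\hat a$ therefore equals $\frac14$, $\frac12$ or $1$ according as $\kappa<\frac12$, $\kappa=\frac12$ or $\kappa>\frac12$. We fix this value of $a$, for which

$$
\omega_{(\kappa+a)/2}^2=\omega_\kappa\,\omega_a.\tag{8.5}
$$

*The rate.* Let $h^*=n(\theta_n^*-\theta)$. By (8.2) and (8.4), $h^*\to0$ in probability. We work on the event $L^{-1}\le|\mathcal A|\le L$, whose probability is close to one for large $L$.

Put $z(h)=c_0\mathcal AM(h)$. The modulus has a bounded Hessian near $z(0)$. So, when $|h|$ and $|N(0)|$ are small,

$$
|z(h)+N(0)|-|z(0)+N(0)|\le|z(h)|-|z(0)|+C_L|N(0)||h| .
$$

We combine this with $|z(h^*)+N(h^*)|\ge|z(0)+N(0)|$ and with (8.4). Outside an event of vanishing probability, we get

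$$
\omega_{(\kappa+a)/2}(|h^*|)\le C_L\big(|N(h^*)-N(0)|+|N(0)||h^*|\big).
$$

Let $\delta=2^jh_n\le1$ with $j\ge1$, and note that $\delta^2\le\omega_a(\delta)$. By Chebyshev's inequality, (8.3), (8.5) and (2.1), the probability that the last display holds with $\delta/2<|h^*|\le\delta$ is at most

$$
\frac{C_L\,\omega_a(\delta)}{n\,\omega_{(\kappa+a)/2}(\delta)^2}=\frac{C_L}{n\,\omega_\kappa(\delta)}\le C_L2^{-j}.
$$

Summing over large $j$ shows that $h^*=O_{\mathbb P}(h_n)$, which is the assertion. ∎

## References

Chiba, K. (2019). Estimation of the lead-lag parameter between two stochastic processes driven by fractional Brownian motions. *Stat. Inference Stoch. Process.* 22. arXiv:1705.10466.

Dachian, S., Kordzakhia, N., Kutoyants, Yu. A. and Novikov, A. (2018). Estimation of cusp location of stochastic processes: a survey. *Stat. Inference Stoch. Process.* 21. arXiv:1711.03740.

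Gatheral, J., Jaisson, T. and Rosenbaum, M. (2018). Volatility is rough. *Quant. Finance* 18.

Granelli, A. and Veraart, A. E. D. (2019). A central limit theorem for the realised covariation of a bivariate Brownian semistationary process. *Bernoulli* 25.

Hoffmann, M., Rosenbaum, M. and Yoshida, N. (2013). Estimation of the lead-lag parameter from non-synchronous data. *Bernoulli* 19. arXiv:1303.4871.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* 18.

Knapp, C. H. and Carter, G. C. (1976). The generalized correlation method for estimation of time delay. *IEEE Trans. Acoust. Speech Signal Process.* 24.

Koike, Y. (2017). On the asymptotic structure of Brownian motions with a small lead-lag effect. *J. Japan Statist. Soc.* 47. arXiv:1601.03614.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

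Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33.

Prakasa Rao, B. L. S. (1968). Estimation of the location of the cusp of a continuous density. *Ann. Math. Statist.* 39.

Shiotani, T., Hayashi, T. and Koike, Y. (2026). On lead-lag estimation of non-synchronously observed point processes. arXiv:2601.01871.
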